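\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\E{\mathbf{E}\,}
\def\P{\mathbf{P}}
\newcommand{\fmax}{\mathrm{fmax}}
\newcommand{\vol}{\mathrm{vol}\,}

\title{An asymptotic upper bound theorem for centrally symmetric polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the upper bound problem asymptotically for centrally symmetric $d$-dimensional polytopes with $2(d+r)$ vertices when $r=o(d)$. The largest number of faces of each dimension is found up to a factor $e^{o(r)}$, and hence up to a factor $1+o(1)$ when $r$ is fixed. A single polytope attains all these maxima at once. For fixed $r$, the extremal polytopes in general position are exactly those whose symmetric Gale diagrams equidistribute on a sphere. Previously, sharp bounds were known only for $r\le 1$. The upper bound holds for all generic slices of a cube of small codimension. It also shows that, to first order as the undersampling ratio tends to $1$, no measurement matrix improves on the Donoho--Tanner weak threshold.
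\end{abstract}

\section{Introduction and main results}

How many faces can a polytope of a given dimension with a given number of vertices have? McMullen's Upper Bound Theorem \cite{McM} gives a formula for the maximum, exhibits one polytope that attains it in all dimensions of faces, and identifies the simplicial polytopes with the most facets as the neighborly ones. For centrally symmetric simplicial spheres the sharp bounds are also known, by the work of Adin \cite{Adin} and Stanley together with that of Novik and Zheng \cite{NZ}. For centrally symmetric polytopes there has not even been a conjectured answer; see the survey \cite{Nov}. In this paper we prove asymptotic analogs of all three parts of McMullen's theorem for centrally symmetric $d$-polytopes with $(2+o(1))d$ vertices.

A polytope $P\subset\R^d$ is {\em centrally symmetric} (cs) if $P=-P$. We write $f_k(P)$ for its number of $k$-dimensional faces. Following \cite{BN}, we let $\fmax(d,n;k)$ be the maximum of $f_k$ over all cs $d$-polytopes with $n$ vertices. Throughout,
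$$n=2m \quad\text{and}\quad m=d+r.$$

If $r=0$, the only such polytope is the cross-polytope. If $r=1$, there is a cs polytope in which any $\lfloor d/2\rfloor$ vertices with no antipodal pair form a face, and it attains the bound for spheres. McMullen and Shephard \cite{MS} showed that for $r\ge 2$ the neighborliness drops to at most $\lfloor (d+1)/3\rfloor$, so from this point on neighborliness no longer identifies a maximizer. The order of magnitude of the best neighborliness was found by Linial and Novik \cite{LN}. Lower bounds on face numbers come from random polytopes \cite{Lon,Don,DT}. For fixed $d$ and large $n$, Barvinok and Novik \cite{BN} proposed the {\em bicyclic polytopes} as symmetric counterparts of the cyclic polytopes, and proved upper and lower bounds on $\fmax$. The lower bounds were later improved in \cite{BLN}.

\subsection{Round diagrams and the upper bound theorem}

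Let $\chi_r$ be the length of a standard Gaussian vector in $\R^r$, and put
$$\beta_r=\frac{\sqrt{2r/\pi}}{\E\chi_r}=\sqrt{\frac r\pi}\ \frac{\Gamma(r/2)}{\Gamma((r+1)/2)}.$$
Equivalently, $\beta_r=\sqrt r\,\E|\theta_1|$ for a uniformly distributed $\theta\in\S^{r-1}$. Thus $\beta_1=1$, $\beta_2=2\sqrt2/\pi$ and $\beta_3=\sqrt3/2$. We have $\sqrt{2/\pi}<\beta_r<1$ for $r\ge2$, and $\beta_r\to\sqrt{2/\pi}$ as $r$ grows. Writing $(j)_r=j(j-1)\cdots(j-r+1)$, we define
$$U_j=U_j(m,r)=\frac{(j)_r}{j^r}\ \P\left(\chi_r\le\frac{\beta_r\, j}{\sqrt m}\right)\quad\text{for}\quad r\le j\le m.$$
A cs polytope with $2m$ vertices has $2^{m-j}\binom mj$ sets of $m-j$ vertices with no antipodal pair. Our main result says that $U_j$ is asymptotically the largest proportion of them that can be faces.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds whenever $1\le r\le\delta d$.
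\begin{itemize}
\item[(a)] Every cs $d$-polytope $P$ with $2m$ vertices satisfies
$$f_{m-j-1}(P)\le e^{\epsilon r}\,2^{m-j}\binom mj U_j\quad\text{for all}\quad r\le j<m.$$
\item[(b)] There is a simplicial cs $d$-polytope $P$ with $2m$ vertices such that
$$f_{m-j-1}(P)\ge e^{-\epsilon r}\,2^{m-j}\binom mj U_j\quad\text{for all}\quad r\le j<m.$$
\end{itemize}
\end{theorem}

The case $j=r$ gives the largest number of facets.

\begin{corollary}\label{facets}
If $r\ge1$ is fixed and $d\to\infty$, then
$$\fmax\bigl(d,2(d+r);d-1\bigr)=\bigl(1+o(1)\bigr)\,\frac{\beta_r^{\,r}}{\Gamma(1+r/2)}\left(\frac d2\right)^{r/2}2^d .$$
If $r\to\infty$ and $r=o(d)$, then
$$\fmax\bigl(d,2(d+r);d-1\bigr)=\left(\bigl(1+o(1)\bigr)\frac{2e\,d}{\pi r}\right)^{r/2}2^d.$$
\end{corollary}

To describe the extremal polytopes we use the symmetric Gale transform of \cite{MS}. Let $\pm v_1,\ldots,\pm v_m$ be the vertices of $P$. Let $A$ be an $r\times m$ matrix whose rows form a basis of the space of linear dependencies among $v_1,\ldots,v_m$. Its columns $a_1,\ldots,a_m\in\R^r$ form a {\em diagram} of $P$. The diagram is defined up to signs, order, and an invertible linear map. We call $P$ {\em generic} if any $r$ of the $a_i$ are linearly independent and $\ker A$ misses all faces of $[-1,1]^m$ of dimension less than $r$. Generic polytopes are simplicial, and every cs polytope has arbitrarily small generic perturbations.

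Fix $r$ and let $m\to\infty$ along some sequence. A sequence of diagrams is {\em round} if
$$\sum_{i=1}^m\bigl(|a_i|-1\bigr)^2=o(m)$$
and the uniform measure on the $2m$ points $\pm a_i/|a_i|$ converges weakly to the uniform measure on $\S^{r-1}$.

\begin{theorem}\label{extremal}
Fix $r\ge1$, and consider a sequence of generic cs $d$-polytopes $P$ with $2(d+r)$ vertices, where $d\to\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $f_{d-1}(P)=(1-o(1))\,\fmax(d,2(d+r);d-1)$.
\item[(ii)] $f_k(P)=(1-o(1))\,\fmax(d,2(d+r);k)$, uniformly in $0\le k<d$.
\item[(iii)] The polytopes have a round sequence of diagrams.
\end{itemize}
\end{theorem}

Nearly uniform diagrams go back to Schneider \cite{Sch75}, who used them to bound neighborliness from below. For $r=2$ the regular $2m$-gon is round. It is the diagram of the bicyclic polytope on equally spaced points. So, after a small perturbation, the polytopes of Barvinok and Novik are asymptotically extremal for $r=2$. For even $r\ge4$ they are not; see Section \ref{bicyclic}.

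Our upper bound does not require the polar polytope to be a {\em central} slice of the cube. Call an affine subspace $\{y\in\R^m: Ay=z\}$ {\em generic} if any $r$ columns of the $r\times m$ matrix $A$ are linearly independent and the subspace misses all faces of $[-1,1]^m$ of dimension less than $r$.

\begin{theorem}\label{slices}
For every $\epsilon>0$ there is $\delta>0$ such that for $1\le r\le\delta d$ and $r\le j\le m$, a generic affine subspace of codimension $r$ meets at most an $e^{\epsilon r}U_j$ fraction of the $j$-faces of $[-1,1]^m$.
\end{theorem}

For $r=j=1$ this is the asymptotic form of O'Neil's theorem \cite{ON} that a generic hyperplane cuts at most $\lceil m/2\rceil\binom m{\lfloor m/2\rfloor}$ edges of the cube. See \cite{Kh,BM} for more on hyperplane slices.

Let us compare these results with what was known. For $r\ge2$ the best available upper bound on the number of facets in this range was, to our knowledge, the bound for spheres. Corollary \ref{facets} shows that for fixed $r$ the true maximum is $\beta_r^{\,r}+o(1)$ times that bound. This factor is $8/\pi^2$ for $r=2$ and $3\sqrt3/8$ for $r=3$, and it decays exponentially in $r$.

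We should also say what is not proved. The content of Theorem \ref{main} lies in the range $j=O(\sqrt{rm})$. For larger $j$ it says only that the trivial bound is attained up to $e^{o(r)}$, so it does not determine the best neighborliness. Nor does it settle the regime of \cite{BN}, in which $d$ is fixed and $n$ grows.

The paper is organized as follows. In Section 2 we pass to slices of the cube and use the $h$-vector to reduce everything to $j$ of order $\sqrt{rm}$. Counting facets directly would require a local limit theorem for an arbitrary configuration of vectors, and this reduction avoids it. Section 3 contains three estimates needed for random signed sums. The upper bounds are proved in Section 4, the matching constructions are given in Section 5, and Theorem \ref{extremal} is proved in Section 6. Section 7 deals with bicyclic polytopes, spheres and sparse recovery, and lists some open questions.

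\section{Faces and slices of the cube}

\subsection{Preliminaries}\label{prelim}

Let $L=\{y:Ay=z\}$ be generic, and let $Q=L\cap[-1,1]^m$. Suppose that a $j$-face $F$ of the cube meets $L$. A common point lies in the relative interior of a subface of dimension at least $r$, and the columns of $A$ indexed by the free coordinates of that subface span $\R^r$. Hence $L$ meets the relative interior of $F$, and does so transversally. It follows that $Q$, if nonempty, is a simple $d$-polytope, and that its $(j-r)$-faces correspond to the $j$-faces of the cube that meet $L$. If $p_j$ is the fraction of the $j$-faces that meet $L$, then
\begin{equation}\label{count}
f_{j-r}(Q)=2^{m-j}\binom mj p_j .
\end{equation}
Let $J$ be a uniformly random $j$-subset of $\{1,\ldots,m\}$, and let $x_1,\ldots,x_m$ be uniformly random signs, all independent. Then
\begin{equation}\label{pj}
p_j=\P\Bigl(\sum_{i\notin J}x_ia_i\in z+Z_J\Bigr),\quad\text{where}\quad Z_J=\sum_{i\in J}[-a_i,a_i].
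\end{equation}
A random $j$-face of a random $(j+1)$-face is uniformly distributed, so $p_j\le p_{j+1}$.

If $A$ is a diagram of $P$, the map $c\mapsto(\langle c,v_i\rangle)_{i=1}^m$ identifies the polar of $P$ with $\ker A\cap[-1,1]^m$. For generic $P$ the number (\ref{count}), with $z=0$, therefore equals $f_{m-j-1}(P)$. Conversely, if $\ker A$ is generic and $p_{m-1}=1$, then $A$ is a diagram of a generic cs polytope with $2m$ vertices. Face numbers do not decrease under sufficiently small perturbations of a polytope \cite[Section 5.3]{Gr}. Hence Theorem \ref{slices} implies Theorem \ref{main}(a).

It suffices to prove Theorems \ref{main} and \ref{slices} for an arbitrary sequence of parameters with $r/m\to0$, with $e^{o(r)}$ in place of $e^{\pm\epsilon r}$. All asymptotic notation refers to such a sequence. Passing to subsequences, we may assume that $r$ is either constant or tends to infinity. In the first case $e^{o(r)}$ means $1+o(1)$. A quantity is {\em negligible} if for every $C$ it is eventually smaller than $e^{-Cr}$.

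We need two standard facts about $\chi_r$. Bounding the Gaussian density on a ball gives
\begin{equation}\label{small}
e^{-j^2/(2m)}\,u\le\frac{U_j}{(j)_r}\le u,\quad\text{where}\quad u=\frac{1}{\Gamma(1+r/2)}\left(\frac{\beta_r^2}{2m}\right)^{r/2}.
\end{equation}
By Cram\'er's theorem, if $r\to\infty$ and $\tau/\sqrt r\to s\in(0,\infty)$, then
\begin{equation}\label{rate}
\P(\chi_r\le\tau)=e^{-r\Lambda(s)+o(r)},\quad \Lambda(s)=\begin{cases}(s^2-1)/2-\ln s&\text{if } s\le1,\\ 0&\text{if } s\ge1.\end{cases}
\end{equation}

\subsection{Reduction to the critical range}

Put $q_k=p_{r+k}/(r+k)_r$. Part (a) of the next lemma is a form of Nikulin's inequality \cite{Nik}, see also \cite{Kh}.

\begin{lemma}\label{hvector}
For every generic slice:
\begin{itemize}
\item[(a)] $q_k\le e^{s^2/d}q_s$ for $0\le k\le s\le d/4$;
\item[(b)] $(1-3^{-s})^2\,q_s^2\le e^{8s^2/d}\,q_0\,q_{2s}$ for $1\le s\le d/16$.
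\end{itemize}
\end{lemma}

\proof
We may assume that $Q\ne\emptyset$. The $h$-numbers of the simple polytope $Q$ are nonnegative, and satisfy $h_l=h_{d-l}$ and $f_k(Q)=\sum_l h_l\binom lk$; see \cite[Chapter 8]{Zi}. By (\ref{count}),
\begin{equation}\label{Fk}
F_k:=\sum_{l=0}^d h_l\,(l)_k=k!\,f_k(Q)=2^{d-k}\,(m)_r\,(d)_k\,q_k.
\end{equation}

Pairing $l$ with $d-l$ shows that $\sum_l h_l\,(l)_k\,(l-d/2)\ge0$, that is, $F_{k+1}\ge(d/2-k)F_k$. For $k\le d/4$ this gives
$$q_k\le\frac{d-k}{d-2k}\,q_{k+1}\le e^{2k/d}q_{k+1},$$
and (a) follows.

For $l<d/4$ we have $(l)_s\le3^{-s}(d-l)_s$, so these values of $l$ contribute at most $3^{-s}F_s$ to $F_s$. For $l\ge d/4$ we have $l-2s\ge d/8$, and hence $(l)_s^2\le(1+8s/d)^s\,(l)_{2s}$. The Cauchy--Schwarz inequality yields
$$(1-3^{-s})^2F_s^2\le F_0\sum_{l\ge d/4}h_l\,(l)_s^2\le e^{8s^2/d}F_0F_{2s}.$$
Now (b) follows from (\ref{Fk}), since $(d)_{2s}\le(d)_s^2$.
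\endproof

Call a sequence of values of $j$ {\em critical} if $j/\sqrt{rm}$ stays between two positive constants. For such $j$ we have $r/j\to0$, and so $(j)_r/j^r=e^{o(r)}$.

\begin{lemma}\label{reduce}
Consider a sequence of generic slices with $r/m\to0$.
\begin{itemize}
\item[(a)] If $p_j\le e^{o(r)}U_j$ for all critical $j$, then this holds uniformly in $r\le j\le m$.
\item[(b)] If $p_j=e^{o(r)}U_j$ for all critical $j$, then this holds uniformly in $r\le j\le m$.
\end{itemize}
\end{lemma}

\proof
After passing to a subsequence, we need only treat the cases where $j/\sqrt{rm}$ tends to infinity or to zero.

In the first case $U_j=e^{o(r)}$, so (a) follows from $p_j\le1$. For (b), fix $T\ge2$. Monotonicity of $p_j$ and Markov's inequality for $\chi_r^2$ give
$$p_j\ge p_{\lceil T\sqrt{rm}\rceil}\ge e^{o(r)}\Bigl(1-\frac{\pi}{2T^2}\Bigr).$$
Now let $T\to\infty$.

In the second case $U_j=e^{o(r)}(j)_r\,u$ by (\ref{small}), so we must compare $q_{j-r}$ with $u$. Fix $t>0$ and let $s=\lceil t\sqrt{rm}\rceil$. Then $s\to\infty$, $s=o(d)$ and $s^2/d=(t^2+o(1))r$. Both $r+s$ and $r+2s$ are critical. Under the hypothesis of (a), Lemma \ref{hvector}(a) and (\ref{small}) give
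$$q_{j-r}\le e^{s^2/d}q_s\le e^{t^2r+o(r)}u.$$
Under the hypothesis of (b), both parts of Lemma \ref{hvector} and (\ref{small}) give
$$q_{j-r}\ge e^{o(r)}q_0\ge e^{-8t^2r+o(r)}\,\frac{q_s^2}{q_{2s}}\ge e^{-9t^2r+o(r)}u.$$
Now let $t\to0$.
\endproof

\section{Signed sums of vectors}

In this section we work in $\R^k$. We write $B$ for the Euclidean unit ball and $G$ for a standard Gaussian vector, independent of the signs $x_i$. The {\em width} of a compact convex set $K$ is $w(K)=\E\max_{y\in K}\langle G,y\rangle$. It is translation invariant, additive under Minkowski sums, and does not increase under orthogonal projections. Also,
$$w([-a,a])=\sqrt{2/\pi}\,|a|\quad\text{and}\quad w(B)=\E\chi_k\le\sqrt k.$$
We first recall Urysohn's inequality and its Gaussian version.

\begin{lemma}\label{urysohn}
Let $K\subset\R^k$ be compact and convex, and let $\tau=w(K)/\E\chi_k$. Then $\vol K\le\vol(\tau B)$ and $\P(G\in K)\le\P(\chi_k\le\tau)$.
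\end{lemma}

\proof
Both measures are log-concave and orthogonally invariant. So a Minkowski average of orthogonal images of $K$ has measure at least that of $K$. By the law of large numbers, averages of independent random images converge to $\tau B$.
\endproof

For short vectors we replace the signs by Gaussians one at a time, as in Lindeberg's method, but with a multiplicative error.

\begin{lemma}\label{short}
Let $S=\sum_i x_ia_i$, where $|a_i|\le\sigma/2$ for all $i$. There is a centered Gaussian vector $Y$ with covariance at least $\sum_i a_i\otimes a_i$ such that the density of $S+\sigma G$ is everywhere at most $\exp\bigl(\sum_i|a_i|^4/\sigma^4\bigr)$ times the density of $Y$.
\end{lemma}

\proof
Consider a single vector $a$, and put $\kappa=|a|^2/\sigma^2\le1/4$. The component of $xa+\sigma G$ along $a$ has density
$$\frac{e^{-\kappa/2}}{\sigma\sqrt{2\pi}}\,e^{-y^2/(2\sigma^2)}\cosh\frac{|a|y}{\sigma^2}\ \le\ \frac{e^{-\kappa/2}}{\sigma\sqrt{2\pi}}\,e^{-(1-\kappa)y^2/(2\sigma^2)}.$$
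The right-hand side is the normal density of variance $\sigma^2+|a|^2/(1-\kappa)$, multiplied by $e^{-\kappa/2}(1-\kappa)^{-1/2}\le e^{\kappa^2}$. So the law of $xa+\sigma G$ is at most $e^{\kappa^2}$ times the law of $ga/\sqrt{1-\kappa}+\sigma G$, where $g$ is an independent standard normal variable. Such an inequality is preserved by convolution, and the summand $\sigma G$ is still present after the replacement. We may therefore apply it to each $a_i$ in turn.
\endproof

Long vectors cannot be replaced in this way, but they spread the sum out. To show this, we follow Ball's treatment of volumes of sections of the cube \cite{Ball}. It uses the geometric Brascamp--Lieb inequality: if unit vectors $\theta_i$ and positive numbers $c_i$ satisfy $\sum_i c_i\,\theta_i\otimes\theta_i=I$, then for nonnegative integrable functions $f_i$,
$$\int_{\R^k}\prod_i f_i(\langle\theta_i,\xi\rangle)^{c_i}\,d\xi\le\prod_i\Bigl(\int_\R f_i\Bigr)^{c_i}.$$

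\begin{lemma}\label{long}
Let $S=\sum_i x_ia_i$ and $b_i=\lambda_ia_i$ with $\lambda_i>0$. Suppose that $\sum_i b_i\otimes b_i=I$ and $|b_i|\le\rho$ for all $i$. Then the density of $S+G$ is everywhere at most
$$\prod_i\min\{1,\,3\lambda_i+\rho\}^{|b_i|^2}.$$
\end{lemma}

\proof
Discard the zero vectors, and put $c_i=|b_i|^2$ and $\theta_i=b_i/|b_i|$. By Fourier inversion, the density is at most
$$(2\pi)^{-k}\int_{\R^k}e^{-|\xi|^2/2}\prod_i|\cos\langle a_i,\xi\rangle|\,d\xi.$$
Apply the Brascamp--Lieb inequality with $f_i(y)=e^{-y^2/2}|\cos(|a_i|y)|^{1/c_i}$. Since $\sum_i c_i=k$, we get the bound
$$(2\pi)^{-k/2}\prod_i\Bigl(\E|\cos(|a_i|g)|^{1/c_i}\Bigr)^{c_i}.$$
Each expectation is at most 1. To estimate it further, let $\phi$ be the density of $|a_i|g$, and split the line into intervals of length $\pi$ centered at the points of $\pi\Z$. As $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$, each interval contributes at most $\sqrt{2\pi c_i}$ times the maximum of $\phi$ on it. Except for the three central intervals, this maximum is at most the average of $\phi$ over the adjacent interval closer to the origin. Hence the expectation is at most
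$$\sqrt{2\pi c_i}\,\Bigl(3\phi(0)+\frac1\pi\Bigr)\le\frac{3|b_i|}{|a_i|}+|b_i|\le3\lambda_i+\rho,$$
as required.
\endproof

\section{Upper bounds}

The columns of $A$ can have very different lengths, so we need a normalization that a few long columns cannot dominate. The following reweighting lemma is essentially due to Cohen, Lee, Musco, Musco, Peng and Sidford \cite{CLMMPS}. We include a short proof.

\begin{lemma}\label{position}
Suppose that any $r$ of the vectors $a_1,\ldots,a_m\in\R^r$ are linearly independent, and let $\rho>\sqrt{r/m}$. After an invertible linear map is applied to the $a_i$, there are $\lambda_i\in(0,1]$ such that the vectors $b_i=\lambda_ia_i$ satisfy
$$\sum_i b_i\otimes b_i=I,\qquad|b_i|\le\rho\ \text{ for all } i,\qquad|b_i|=\rho\ \text{ whenever }\lambda_i<1.$$
\end{lemma}

\proof
For $y\in(-\infty,0]^m$ let $M(y)=\sum_ie^{y_i}a_i\otimes a_i$ and $\psi(y)=\ln\det M(y)-\rho^2\sum_iy_i$. By the Cauchy--Binet formula, $\ln\det M(y)$ is at least a constant plus the sum of the $r$ largest $y_i$. That sum is at least $(r/m)\sum_iy_i$. So $\psi(y)$ is at least a constant plus $(\rho^2-r/m)\sum_i|y_i|$, and $\psi$ attains its minimum at some $y$. Apply the map $M(y)^{-1/2}$ and put $\lambda_i=e^{y_i/2}$. Then $\partial\psi/\partial y_i=|b_i|^2-\rho^2$. At the minimum this derivative is nonpositive, and it vanishes if $y_i<0$.
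\endproof

\begin{proposition}\label{upper}
For any sequence of generic slices with $r/m\to0$ and any critical $j$, we have $p_j\le e^{o(r)}U_j$.
\end{proposition}

\proof
Put
$$\rho=(r/m)^{1/8},\qquad\eta=\bigl(\ln(1/\rho)\bigr)^{-1/2},\qquad\mu=j\sqrt{r/m}.$$
Then $\eta\to0$, every fixed power of $\eta$ is eventually much larger than every positive power of $\rho$, and $\mu$ is of order $r$. Normalize $A$ as in Lemma \ref{position}, applying the same map to $z$. This does not change the slice. Let
$$H=\{i:\lambda_i<1\},\qquad V=\{i:\lambda_i<\rho^{1/4}\},\qquad W=\sum_{i\in V}b_i\otimes b_i.$$
Since $\sum_i|b_i|^2=r$, we have $|H|\le r/\rho^2$ and $\sum_i|b_i|\le\sqrt{rm}$.

Call $J$ {\em typical} if
$$|J\cap H|<\eta r\quad\text{and}\quad\sum_{i\in J}|b_i|\le(1+\eta)\mu.$$
We have $|H|j/m=O(\rho^2r)$. So, with $l=\lceil\eta r\rceil$, the first condition fails with probability at most
$$\binom{|H|}{l}\Bigl(\frac jm\Bigr)^l\le\Bigl(\frac{e|H|j}{lm}\Bigr)^l\le\rho^{\eta r}=e^{-r/\eta}.$$
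The sum in the second condition has mean at most $\mu$, and its terms lie in $[0,\rho]$. Chernoff's bound holds for sampling without replacement \cite{Hoe}, so this condition fails with probability at most $\exp(-\eta^2\mu/(3\rho))$. Both probabilities are negligible.

Fix a typical $J$. All estimates below are uniform in $J$. Let $E$ be the orthogonal complement of $\{a_i:i\in J\cap H\}$, and let $\Pi$ be the orthogonal projection onto $E$. The codimension of $E$ is less than $\eta r$. Since $a_i=b_i$ for $i\notin H$, we have $\Pi a_i=\Pi b_i$ for all $i\in J$. Therefore
$$w(\Pi Z_J)\le\sqrt{2/\pi}\,(1+\eta)\mu\quad\text{and}\quad\E\Bigl|\Pi\sum_{i\in J}x_ia_i\Bigr|^2\le2\rho\mu.$$
By Markov's inequality, the last sum has length at most $\eta\sqrt r$ with probability $1-o(1)$. It is independent of the signs outside $J$. Let $S=\sum_{i=1}^mx_ia_i$, and let $K\subset E$ be the $\eta\sqrt r$-neighborhood of $\Pi(z+Z_J)$. Then
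\begin{equation}\label{toK}
\P\Bigl(\sum_{i\notin J}x_ia_i\in z+Z_J\Bigr)\le(1+o(1))\,\P(\Pi S\in K),\qquad w(K)\le\sqrt{2/\pi}\,\mu+o(r).
\end{equation}
We distinguish two cases, neither of which depends on $J$.

\smallskip\noindent{\it Case 1: the trace of $W$ is at least $2\eta r$.}
We work in $E$. The vectors $\Pi b_i$ decompose the identity of $E$. The sum $\sum_i|b_i-\Pi b_i|^2$ equals the codimension of $E$, and so $\sum_{i\in V}|\Pi b_i|^2\ge\eta r$. By Lemma \ref{long}, the density of $\Pi S+G$ is at most $(4\rho^{1/4})^{\eta r}$, which is negligible. The set $K+2\sqrt rB$ has width $O(r)$, and hence volume at most $e^{O(r)}$ by Lemma \ref{urysohn}. Since $\P(|G|\le2\sqrt r)\ge3/4$, the probability
$$\P(\Pi S\in K)\le\tfrac43\,\P\bigl(\Pi S+G\in K+2\sqrt rB\bigr)$$
is negligible.

\smallskip\noindent{\it Case 2: the trace of $W$ is less than $2\eta r$.}
Let $E'\subset E$ be spanned by the eigenvectors of $\Pi W\Pi$ in $E$ with eigenvalue at most $\sqrt\eta$. Its dimension $k$ is at least $(1-\eta-2\sqrt\eta)r$. We project further onto $E'$, denote projections by primes, and work in $E'$. Condition on the signs $x_i$ with $i\in V$. This only translates $K'$. For $i\notin V$ we have $|a_i'|\le\rho^{-1/4}|b_i|\le\rho^{3/4}$. Moreover,
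\begin{equation}\label{light}
\sum_{i\notin V}|a_i'|^4\le\rho r\quad\text{and}\quad\sum_{i\notin V}a_i'\otimes a_i'\succeq\sum_{i\notin V}b_i'\otimes b_i'\succeq(1-\sqrt\eta)I.
\end{equation}
Apply Lemma \ref{short} to these vectors with $\sigma=\eta$. The factor lost is at most $\exp(\rho r/\eta^4)=e^{o(r)}$. Also, $|\eta G|\le\sqrt{\eta r}$ with probability at least $1-\eta$. Thus the conditional probability of $\Pi S\in K$ is at most $e^{o(r)}$ times the probability that $Y$ lies in a certain translate of $K'+\sqrt{\eta r}B$.

By (\ref{light}), the vector $Y$ is the sum of $(1-\sqrt\eta)^{1/2}$ times a standard Gaussian vector and an independent vector. Condition on the latter and apply Lemma \ref{urysohn}. We obtain
$$\P(\Pi S\in K)\le e^{o(r)}\,\P(\chi_k\le\tau),$$
where
$$\tau=\frac{\sqrt{2/\pi}\,\mu+o(r)}{(1-\sqrt\eta)^{1/2}\,\E\chi_k}=(1+o(1))\,\frac{\beta_r\,j}{\sqrt m}.$$
If $r$ is constant, then eventually $k=r$. If $r\to\infty$, we can use (\ref{rate}). Either way, $\P(\chi_k\le\tau)=e^{o(r)}U_j$.

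\smallskip
By (\ref{pj}) and (\ref{toK}), $p_j$ is at most $e^{o(r)}U_j$ plus a negligible quantity. Since $j$ is critical, $U_j\ge e^{-O(r)}$, and the statement follows.
\endproof

\smallskip\noindent{\it Proof of Theorems \ref{slices} and \ref{main}(a): \ }
Theorem \ref{slices} follows from Proposition \ref{upper} and Lemma \ref{reduce}(a). As explained in Section \ref{prelim}, it implies Theorem \ref{main}(a).
\endproof

\section{Polytopes with many faces}

In this section $z=0$. We begin with fixed $r$. Generic round diagrams exist for all large $m$: take equidistributed unit vectors and perturb them slightly.

\begin{proposition}\label{round}
Fix $r$. For a round sequence of matrices $A$ with $\ker A$ generic, we have $p_j=(1+o(1))U_j$ uniformly in $r\le j\le m$. Moreover, $p_{m-1}=1$ for all large $m$.
\end{proposition}

\proof
Roundness implies that $\max_i|a_i|=o(\sqrt m)$ and that
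\begin{equation}\label{moments}
\frac1m\sum_ia_i\otimes a_i\to\frac Ir,\qquad\frac1m\sum_i|\langle a_i,y\rangle|\to\frac{\beta_r}{\sqrt r}\,|y|\quad\text{for all } y\in\R^r.
\end{equation}
By Lemma \ref{reduce}(b), we may assume that $j/\sqrt m\to t\in(0,\infty)$. By Lindeberg's central limit theorem, $m^{-1/2}\sum_{i}x_ia_i$ converges in distribution to $G/\sqrt r$. The same holds with the terms $i\in J$ omitted, since their sum has second moment $O(j)=o(m)$.

For fixed $y$, the support function of $Z_J/j$ at $y$ is a sample mean of the numbers $|\langle a_i,y\rangle|$, and its variance is $O(1/j)$. Pointwise convergence of support functions implies convergence in the Hausdorff metric. Hence $m^{-1/2}Z_J$ converges in probability to $(t\beta_r/\sqrt r)B$. By (\ref{pj}),
$$p_j\to\P(\chi_r\le\beta_rt),$$
and this is also the limit of $U_j$.

Finally, for each $i$ the zonotope $\sum_{l\ne i}[-a_l,a_l]$ contains a ball about the origin with radius of order $m$. So it contains $\pm a_i$, which means that $p_{m-1}=1$.
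\endproof

For growing $r$ we take direct sums of the polytopes just constructed.

\smallskip\noindent{\it Proof of Theorem \ref{main}(b): \ }
For constant $r$ this is Proposition \ref{round}, so let $r\to\infty$ and $m/r\to\infty$. By that proposition, for every $k$ there is $l_0(k)$ with the following property. For each $l\ge l_0(k)$ there is a $k\times l$ matrix $A_{k,l}$ with generic kernel for which $p_{l-1}=1$ and $p_j\ge U_j(l,k)/2$ for all $k\le j\le l$.

Let $k\to\infty$ so slowly that $k^2\le r$ and $m/r\ge\max\{l_0(k),l_0(k+1)\}$. Put $N=\lfloor r/k\rfloor$ and $l=\lfloor m/N\rfloor$. Write $r$ as a sum of $N$ numbers $k'\in\{k,k+1\}$, and $m$ as a sum of $N$ numbers $l'\in\{l,l+1\}$. Let $A_0$ be the block-diagonal matrix with the $N$ blocks $A_{k',l'}$.

A face of the cube that meets $\ker A_0$ is a product of faces that meet generic subspaces. So it meets $\ker A_0$ transversally in its relative interior, and this persists under small perturbations. Let $A$ be a perturbation of $A_0$ with generic kernel, so small that $\ker A$ meets all these faces. Then $p_{m-1}=1$ for $A$. By Proposition \ref{upper}, Lemma \ref{reduce}(b) and (\ref{rate}), it remains to prove that if $j/\sqrt{rm}\to t\in(0,\infty)$, then
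\begin{equation}\label{goal}
p_j\ge e^{-r\Lambda+o(r)},\quad\text{where}\quad\Lambda=\Lambda\bigl(t\sqrt{2/\pi}\bigr).
\end{equation}

Put $s=j/N$, so that $s/\sqrt{kl}\to t$. Choose a random face of the cube as follows. Each coordinate is free with probability $(s-s^{2/3})/(l+1)$ and otherwise gets a random sign, all independently. By Chebyshev's inequality, with probability at least $1/2$ the number $j'$ of free coordinates in a given block lies in $[s-2s^{2/3},s]$. Given such a $j'$, the corresponding factor of the face meets $\ker A_{k',l'}$ with probability at least
$$\tfrac12\,U_{j'}(l',k')=e^{-k\Lambda+o(k)},$$
by (\ref{rate}). The blocks are independent. So with probability at least
$$2^{-N}e^{-Nk\Lambda+o(Nk)}=e^{-r\Lambda+o(r)},$$
the face has dimension at most $j$ and meets $\ker A$. Conditioned on its dimension, the face is uniformly distributed. By monotonicity of $p_j$, the probability of this event is therefore at most $p_j$. This proves (\ref{goal}).
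\endproof

\smallskip\noindent{\it Proof of Corollary \ref{facets}: \ }
By Theorem \ref{main} with $j=r$ and by (\ref{small}), the maximum equals $e^{o(r)}2^d(m)_r\,u$. Both $(m)_r$ and $m^r$ equal $e^{o(r)}d^r$. This gives the first formula, with $e^{o(r)}$ in place of $1+o(1)$, whenever $r=o(d)$. The second follows from it by Stirling's formula.
\endproof

\section{The extremal polytopes}

\noindent{\it Proof of Theorem \ref{extremal}: \ }
Proposition \ref{round} and Theorem \ref{main} show that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i), so that $q_0=(1+o(1))u$. Normalize the diagrams as in the proof of Proposition \ref{upper}, and keep the notation of that proof. We will show that the vectors $\sqrt{m/r}\,a_i$ form a round sequence. It suffices to find a round subsequence of every subsequence, so we may pass to subsequences freely.

Fix $t>0$ and let $j=r+\lceil t\sqrt m\rceil$. By Lemma \ref{hvector}(a),
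\begin{equation}\label{below}
\liminf p_j\ge e^{-t^2}\lim\,(j)_r\,u=e^{-t^2}(2\pi)^{-r/2}\,\vol(t\beta_rB)>0.
\end{equation}
In Case 1 of the proof of Proposition \ref{upper} we would have $p_j\to0$. So eventually we are in Case 2, and $W\to0$. As $r$ is fixed, typical sets $J$ are eventually disjoint from $H$, and $E'=\R^r$.

The zonotopes $m^{-1/2}\sum_i[-b_i,b_i]$ lie in $B$, by the Cauchy--Schwarz inequality. We may assume that they converge to a convex set $Z=-Z$. Its width satisfies
\begin{equation}\label{width}
w(Z)=\lim\sqrt{\frac2{\pi m}}\ \sum_i|b_i|\le\sqrt{\frac{2r}\pi}=w(\beta_rB).
\end{equation}
For fixed $y$, the sum $\sum_{i\in J}|\langle b_i,y\rangle|$ has mean $(j/m)\sum_i|\langle b_i,y\rangle|$ and variance at most $(j/m)|y|^2$. Therefore $Z_J\to tZ$ in probability. Also, $\sum_{i\in J}x_ia_i\to0$ in probability.

Write $S=S_0+S_1$, where $S_1=\sum_{i\in V}x_ia_i$. By (\ref{light}) and Lemma \ref{short}, the density of $S_0+\eta G$ is at most $1+o(1)$ times the density $\phi_Y$ of a centered Gaussian vector $Y$ with
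\begin{equation}\label{cov}
\mathrm{Cov}\,Y\succeq\mathrm{Cov}\,S_0\succeq(1-o(1))I.
\end{equation}
So the density of $S+\eta G$ is at most $D+o(1)$, where, along a subsequence,
$$D=\lim\ \max_y\ \E\phi_Y(y-S_1)\le(2\pi)^{-r/2}.$$
Neither $Z$ nor $D$ depends on $t$. For every $\epsilon>0$, the event in (\ref{pj}) implies that $S+\eta G\in tZ+\epsilon B$, except with probability $o(1)$. Hence $\limsup p_j\le D\,\vol(tZ)$. Comparing this with (\ref{below}), dividing by $t^r$ and letting $t\to0$, we get
$$(2\pi)^{-r/2}\,\vol(\beta_rB)\le D\,\vol Z.$$
By (\ref{width}) and Lemma \ref{urysohn}, $\vol Z\le\vol(\beta_rB)$. So $D=(2\pi)^{-r/2}$, and equality holds both in (\ref{width}) and in Urysohn's inequality. The latter happens only for balls \cite{Sch}, so $Z=\beta_rB$.

The equality $D=(2\pi)^{-r/2}$ and (\ref{cov}) force both covariances in (\ref{cov}) to tend to $I$. They also force $S_1-y\to0$ in probability for some deterministic points $y$. As $S_1$ is symmetric, $S_1\to0$ in probability. Since $\E|S_1|^4\le3(\E|S_1|^2)^2$, the Paley--Zygmund inequality gives $\E|S_1|^2\to0$. Thus $\sum_i|a_i|^2\to r$, and
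$$\sum_i|a_i-b_i|^2\le\sum_i\bigl(|a_i|^2-|b_i|^2\bigr)\to0.$$
Equality in (\ref{width}) gives
$$\sum_i\Bigl(|b_i|-\sqrt{r/m}\Bigr)^2=2r-2\sqrt{r/m}\ \sum_i|b_i|\to0.$$
Together these show that $\sum_i\bigl(\sqrt{m/r}\,|a_i|-1\bigr)^2=o(m)$.

Finally, let $\nu$ be a weak limit of the uniform measures on the points $\pm a_i/|a_i|$. The support function of $Z$ is then
$$\sqrt r\int|\langle\theta,y\rangle|\,d\nu(\theta)=\beta_r|y|.$$
An even measure on the sphere is determined by the zonoid that it generates \cite[Section 3.5]{Sch}. Hence $\nu$ is uniform.
\endproof

\section{Concluding remarks}

We finish with three applications and some questions.

\subsection{Bicyclic polytopes}\label{bicyclic}

Let $d$ and $r\ge2$ be even, and put $t_i=\pi i/m$. The bicyclic polytope of \cite{BN} on $2m$ equally spaced points has vertices $\pm v_i$, where
$$v_i=(\cos lt_i,\ \sin lt_i)_{l=1,3,\ldots,d-1}\quad\text{for}\quad i=1,\ldots,m.$$
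The vectors $(\cos lt_i)_i$ and $(\sin lt_i)_i$ with odd $l<m$ form an orthogonal basis of $\R^m$. So a diagram is given by the omitted frequencies:
$$a_i=(\cos lt_i,\ \sin lt_i)_{l=d+1,d+3,\ldots,m-1}.$$

For $r=2$ we get $a_i=(-1)^i(\cos t_i,-\sin t_i)$, so the points $\pm a_i$ form a regular $2m$-gon. By Theorem \ref{extremal}, sufficiently small generic perturbations of these polytopes asymptotically maximize all face numbers.

For $r\ge4$ we have $\sum_ia_i\otimes a_i=(m/2)I$. By (\ref{moments}), linear maps that make these diagrams round would have to approach similarities. But the directions of the $a_i$ lie on a fixed torus of dimension $r/2<r-1$. So no subsequence can be made round, even after a small perturbation. By Theorem \ref{extremal}, the number of facets falls short of the maximum by at least a constant factor.

\subsection{Polytopes and spheres}

Among cs simplicial $(d-1)$-spheres with $2m$ vertices, the face numbers are maximized by the cs-neighborly ones \cite{Adin,NZ}. For $l\le d/2$, their number $h_l$ is the coefficient of $y^l$ in $(1+y)^m(1-y)^{-r}$. Hence
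$$\sum_{l\le s}h_l=\sum_{i\le s}\binom mi\binom{s-i+r}r\quad\text{for}\quad s\le d/2.$$
For fixed $r$, the symmetry of the $h$-vector and the central limit theorem show that the number of their facets is asymptotic to
$$2^m\Bigl(\frac{\sqrt m}2\Bigr)^r\,\frac{\E|g|^r}{r!}=\frac{2^d\,(m/2)^{r/2}}{\Gamma(1+r/2)},$$
where $g$ is standard normal. Comparing with Corollary \ref{facets}, we see that the ratio of the maxima for polytopes and for spheres tends to $\beta_r^{\,r}$.

\subsection{Sparse recovery}

A $d\times m$ matrix $\Phi$ {\em recovers} $x\in\R^m$ if $x$ is the unique vector of least $\ell_1$-norm in $x+\ker\Phi$. Whether this happens depends only on the sign pattern of $x$.

\begin{theorem}
For every $0<\epsilon<1$ there are $\delta,c>0$ such that the following holds. If $1/\delta\le r\le\delta d$ and $j\le(1-\epsilon)\sqrt{\pi rm/2}$, then every $d\times m$ matrix recovers at most an $e^{-cr}$ fraction of the vectors in $\{0,\pm1\}^m$ with exactly $j$ zeros.
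\end{theorem}

\proof
By \cite[Theorem 4.30]{FR}, such an $x$ is recovered if and only if the columns of $\Phi$ on its support are linearly independent and the row space of $\Phi$ meets the relative interior of the face of the cube with center $x$. This condition is open in $\Phi$. So the fraction in question is at most $p_j$ for some generic subspace of codimension $r$. If $j<r$, then $p_j=0$. Otherwise, for large $r$, Chernoff's bound gives
$$U_j\le\P\bigl(\chi_r\le(1-\epsilon/2)\sqrt r\bigr)\le e^{-r\Lambda(1-\epsilon/2)}.$$
Now apply Theorem \ref{slices} with $c=\Lambda(1-\epsilon/2)/2$ in place of $\epsilon$.
\endproof

For Gaussian matrices, the weak threshold of Donoho and Tanner \cite{Don,DT} is given in terms of $\gamma=j/m$ by
$$\frac dm=\min_{\tau\ge0}\Bigl((1-\gamma)(1+\tau^2)+\gamma\,\E(|g|-\tau)_+^2\Bigr);$$
see \cite{ALMT}. As $\gamma\to0$, the right-hand side is $1-(2/\pi+o(1))\gamma^2$, so the threshold is $j=(1+o(1))\sqrt{\pi rm/2}$. Thus, to first order as $d/m\to1$, Gaussian matrices are optimal among all matrices.

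\subsection{Open questions}

\begin{itemize}
\item Is there $c>0$ such that for $r\le cd$ Gaussian cs polytopes have the largest possible number of facets up to a factor $e^{o(d)}$? Theorem \ref{main} determines the exponent only up to an error $\epsilon r$, where $\epsilon\to0$ as $r/d\to0$.
\item For $r=2$, does some perturbation of the bicyclic polytope maximize all face numbers exactly?
\item Is there an analog of Theorem \ref{extremal} for growing $r$? The direct sums of Section 5 are extremal up to $e^{o(r)}$, although their diagrams lie in a union of subspaces of low dimension.
\end{itemize}

\end{document}
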